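\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Composite dynamical symmetry and the spectrum of matrix membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The composite $SO(D-1)$ generators of relativistic M--branes are taken to the operator level, and it is proved that the $SU(N)$ matrix membrane cannot carry them for any $N\ge2$ and $D\ge4$, apart from parity--violating realizations in $D=5$. No ansatz for the Lorentz generators is made. The obstruction is read off from the quantum spectrum at large spin, which is determined here.
\end{abstract}

\maketitle
\thispagestyle{empty}

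\noindent
For an extended object in $D=d+2$ dimensions, described in light--cone gauge, Lorentz invariance leaves after removal of the zero--modes a set of quantities that commute with the squared mass $\MM^2=2P_+P_--\vec P^2$ and obey \cite{H1}
\begin{equation}\label{alg}
\begin{split}
\{\MM_{ij},\MM_{kl}\}&=\delta_{ik}\MM_{jl}+\delta_{jl}\MM_{ik}-\delta_{jk}\MM_{il}-\delta_{il}\MM_{jk},\\
\{\MM_{jk},\MM_{i-}\}&=\delta_{ij}\MM_{k-}-\delta_{ik}\MM_{j-},\qquad
\{\MM_{i-},\MM_{j-}\}=\MM^2\,\MM_{ij}.
\end{split}
\end{equation}
In \cite{H2} Hoppe expressed them, at the level of Poisson brackets, through the Poincar\'e generators and $1/P_+$. The aim is to use a quantized (\ref{alg}) as the Runge--Lenz algebra is used for hydrogen. The quantum calculation in \cite{H3} is formal, and it is suggested there to combine it, for membranes, with the matrix regularization of \cite{H4}. That regularization gives a well--defined operator,
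\begin{equation}\label{H}
H_N=-\Delta+V,\qquad V(X)=\sum_{i<j}\|[X_i,X_j]\|^2,\qquad X\in\g_N^d,
\end{equation}
acting on $SU(N)$--invariant $L^2$ functions. Here $\g_N$ is the space of traceless hermitian $N\times N$ matrices, with the Hilbert--Schmidt norm. The spectrum is discrete \cite{S1,L}, and the $\MM_{ij}$ are the generators of rotations of the index $i$.

It is widely believed that (\ref{H}) is not Lorentz invariant, because the truncated continuum generators fail to close \cite{dWMN}. As pointed out in \cite{H5}, this does not exclude other generators. The closest result I know is \cite{HT}, where a bilinear ansatz for the longitudinal coordinate is excluded, classically, for $N=2,3$. Below the question is decided for all $N$, all $D$ and arbitrary generators.

Put $\MM^2=\Phi(H_N)$, with $\Phi$ positive and strictly increasing; this allows for any tension and for additive renormalizations. For operators, $\{\cdot,\cdot\}$ means $-i[\cdot,\cdot]$. A state has \emph{weight} $J$ if $\MM_{12}=J$ on it. Let $\mathcal E_J$ be the full eigenspace of $H_N$ for the lowest level at which the weight $J$ occurs.

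\begin{theorem}\label{T1}
Let $N\ge2$ and $D\ge4$, and let $J$ be sufficiently large (and even, if $N=2$).

{\rm(a)} If $D\neq5$, no hermitian operators $\MM_{i-}$ on $\mathcal E_J$ satisfy (\ref{alg}). The light--cone generators of the matrix membrane therefore cannot be completed to a unitary representation of the Poincar\'e group.

{\rm(b)} If $D=5$, then $\MM_{i-}=\frac12\sqrt{\MM^2}\,\varepsilon_{ijk}\MM_{jk}$ satisfies (\ref{alg}) on the whole Hilbert space, and a completion exists. But no hermitian solution on $\mathcal E_J$ is a vector under reflections.
\end{theorem}

This will follow from the spectrum at large spin. Let $e_N$ be the ground state energy of $H_N$, with $e_1=0$, and let
\begin{equation}\label{h}
h=-\Delta+\kappa|x|\quad\text{on }L^2(\RR^d),\qquad \kappa=2(d-1)\sqrt{N(N-1)},
\end{equation}
restricted to even functions if $N=2$. Write $\lambda_k(\,\cdot\,;J)$ for the $k$-th eigenvalue in weight $J$, counted with multiplicity ($+\infty$ if there is none). The function $J^2/r^2+\kappa r$ has its minimum $E_*=\frac32\kappa R$ at $r=R:=(2J^2/\kappa)^{1/3}$.

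\begin{theorem}\label{T2}
For $N,d\ge2$ there are $\delta,C>0$ such that, for all large $J$ and all $k$,
\[
\Big|\min\{\lambda_k(H_N;J)-e_{N-1},\,E_*+\delta\}-\min\{\lambda_k(h;J),\,E_*+\delta\}\Big|\le CJ^{-2/3}.
\]
In particular, the lowest levels of weight $J$ are
\begin{equation}\label{regge}
e_{N-1}+3\big[(d-1)^2N(N-1)\big]^{1/3}\Big(\ell+\tfrac{d-2}{2}+\sqrt3\,(n+\tfrac12)\Big)^{2/3}+O(J^{-2/3}),
\end{equation}
with $\ell-J$ and $n$ fixed non--negative integers ($\ell$ even if $N=2$). Each is counted as often as the weight $J$ occurs among the spherical harmonics of degree $\ell$.
\end{theorem}

The linear potential generated by zero--point motion is well known \cite{S1,L,F1}, as is the use of valley coordinates for matrix models \cite{dWLN}. Trajectories for $N=d=2$ were studied numerically in \cite{F2}. What is needed here is control of all valleys at once, with an error smaller than the level spacing, which is of order $J^{-1/3}$.

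\medskip
\noindent\emph{The composite generators as operators.} This step is known in substance: for $D=4$ it is the light--front spin of \cite{BH,LS}. Take $\eta_{ij}=\delta_{ij}$, $\eta_{+-}=-1$ and $\{L_{\mu\nu},P_\rho\}=\eta_{\mu\rho}P_\nu-\eta_{\nu\rho}P_\mu$. The tensor
\[
W_{\mu\nu\rho}=P_\rho L_{\mu\nu}+P_\mu L_{\nu\rho}+P_\nu L_{\rho\mu}
\]
is unchanged if the $P$'s are moved to the right, and it commutes with all $P_\sigma$. The expressions of \cite{H2} thus have the hermitian ordering
\begin{equation}\label{comp}
\MM_{ij}=P_+^{-1}W_{ij+},\qquad \MM_{i-}=W_{i-+}-P_k\MM_{ik}.
\end{equation}
They commute with $P_\sigma$ and $L_{+-}$. They also commute with $L_{k+}$, since $\{L_{k+},W_{ij+}\}=0$, $\{L_{k+},W_{i-+}\}=W_{ik+}$ and $\{L_{k+},P_l\}=\delta_{kl}P_+$.

If $f^\alpha(P)L_\alpha$ and $g^\beta(P)L_\beta$ commute with the momenta, their bracket is $f^\alpha g^\beta\{L_\alpha,L_\beta\}$. So (\ref{alg}) is an identity between Lorentz--algebra valued functions of $p$, and by $L_{k+}$--invariance it is enough to check it at $\vec p=0$. There $\MM_{ij}=L_{ij}$ and $\MM_{i-}=p_+L_{i-}-p_-L_{i+}$, and $\{L_{i+},L_{j-}\}=\delta_{ij}L_{+-}-L_{ij}$ gives $\{\MM_{i-},\MM_{j-}\}=2p_+p_-L_{ij}$. Hence (\ref{comp}) satisfies (\ref{alg}) in the enveloping algebra extended by $P_+^{-1}$, without quantum corrections.

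Now let $\mathcal E$ be an eigenspace of $\MM^2$. On $L^2(\RR_+\times\RR^d)\otimes\mathcal E$ the light--cone generators are given: $P_+,P_i,L_{i+},L_{+-}$ act on the first factor, $L_{ij}$ is the orbital part plus $\MM_{ij}$, and $P_-=(\vec P^2+\MM^2)/2P_+$. By the Wigner--Mackey theorem \cite{W,M}, a unitary representation of the covering of the Poincar\'e group with momenta on one massive shell is induced from $Spin(d+1)$. In a completion by generators $L_{i-}$, the operators (\ref{comp}) therefore act as hermitian matrices depending on $p$. They commute with the group generated by $L_{i+}$ and $L_{+-}$, which is transitive on the shell, so they are constant matrices on $\mathcal E$.

Conversely, a hermitian solution of (\ref{alg}) on $\mathcal E$ gives the $Spin(d+1)$ generators
\begin{equation}\label{LL}
\LL_{ij}=\MM_{ij},\qquad \LL_{i,d+1}=\MM_{i-}/\sqrt{\MM^2}.
\end{equation}
The induced representation, trivialized by the same group, is a completion. \emph{Lorentz invariance is thus equivalent to the solvability of (\ref{alg}) on every eigenspace.}

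\medskip
\noindent\emph{Deduction of (\ref{regge}) and of Theorem \ref{T1}.} On harmonics of degree $\ell$, the operator $h$ becomes $-\partial_r^2+\nu^2r^{-2}+\kappa r$, with $\nu^2=(\ell+\frac{d-2}2)^2-\frac14$. After rescaling $r$ this is
\[
(\kappa\nu/2)^{2/3}\big(-\nu^{-2}\partial_s^2+s^{-2}+2s\big).
\]
For a potential $U$ with a single non--degenerate minimum, the $n$-th eigenvalue of $-\hbar^2\partial_s^2+U$ is $U_{\min}+(2n+1)\hbar\sqrt{U''/2}+O(\hbar^2)$ \cite{S2}. (A fixed cut--off removes the singularity at $s=0$ at a cost $O(\hbar^2)$.) With $U_{\min}=3$ and $U''=6$, the radial eigenvalues are
\[
\varepsilon_{\ell,n}=3(\kappa/2)^{2/3}\big(\ell+\tfrac{d-2}2+\sqrt3(n+\tfrac12)\big)^{2/3}+O(\ell^{-4/3}).
\]
They increase with $\ell$ and with $n$, so (\ref{regge}) follows from the first assertion of Theorem \ref{T2}.

Put $\omega=2(\kappa/2)^{2/3}J^{-1/3}$. For bounded $\ell-J$ and $n$,
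\[
\varepsilon_{\ell,n}-\varepsilon_{J,0}=\omega\,(\ell-J+\sqrt3\,n)+o(\omega),
\]
and the error in Theorem \ref{T2} is $o(\omega)$ as well. Harmonics of degree $\ell$ contain no weight above $\ell$; they contain the weight $\ell$ once and the weight $\ell-1$ exactly $d-2$ times. In weight $J-1$, the level $(\ell,n)=(J-1,0)$, if present, lies $\omega+o(\omega)$ below $\varepsilon_{J,0}$. All other levels except $(J,0)$ lie at least $(\sqrt3-1)\omega+o(\omega)$ above it. Applying Theorem \ref{T2} to all weights $\ge J-1$, we find:
\begin{equation}\label{count}
\begin{gathered}
\text{on $\mathcal E_J$ the weight $J$ is maximal and simple,}\\
\text{and the weight $J-1$ has multiplicity at most $d-2$.}
\end{gathered}
\end{equation}

Suppose that (\ref{alg}) holds on $\mathcal E_J$, and let $\psi\in\mathcal E_J$ be a unit vector of weight $J$. The $d-1$ operators $Q_a=\LL_{1a}-i\LL_{2a}$, $a=3,\dots,d+1$, lower the weight by one. Since $Q_a^*\psi=0$,
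\begin{equation}\label{gram}
\langle Q_a\psi,Q_b\psi\rangle=\langle\psi,[Q_a^*,Q_b]\psi\rangle=2J\delta_{ab}+2i\langle\psi,\LL_{ab}\psi\rangle .
\end{equation}
The last term vanishes in each of the relevant cases.
\begin{itemize}
\item For $d=2$ there is only one index $a$.
\item For $d\ge4$ the line through $\psi$ is $O(d-2)$--invariant, so $\psi$ is $SO(d-2)$--invariant. Hence $\langle\psi,\LL_{ab}\psi\rangle=0$ for $a,b\le d$, and the $SO(d-2)$ vector $\langle\psi,\LL_{a,d+1}\psi\rangle$ is zero too.
\item For $d=3$, if $\MM_{i-}$ is a vector under reflections, then $X_3\to-X_3$ preserves the line through $\psi$ and reverses $\LL_{34}$.
\end{itemize}
So there are $d-1$ non--zero orthogonal vectors of weight $J-1$, which contradicts (\ref{count}). The solution displayed in (b) satisfies (\ref{alg}) by the $so(3)$ relations. This proves Theorem \ref{T1}, given Theorem \ref{T2}.

\medskip
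\noindent\emph{Preliminaries for Theorem \ref{T2}.} Write $q=q_N$ and $q_h$ for the quadratic forms of $H_N$ and $h$, and put $e=e_{N-1}$. Constants $c,C$ depend only on $N$ and $d$, unless a subscript says otherwise. It suffices to consider smooth, compactly supported, gauge--invariant $\psi$ of weight $J$. We use the localization formula \cite{S2}
\begin{equation}\label{ims}
q(\psi)=\sum_\alpha q(\chi_\alpha\psi)-\sum_\alpha\big\||\nabla\chi_\alpha|\psi\big\|^2,\qquad \sum_\alpha\chi_\alpha^2=1 .
\end{equation}

For $N\ge3$ one has $H_{N-1}\ge c|Y|$ on all of $L^2(\g_{N-1}^d)$ \cite{S1,L}. Indeed, for fixed $Y_j$, the operator $-\Delta_{Y_i}+\|[Y_j,Y_i]\|^2$ is an oscillator with zero--point energy at least $c\|Y_j\|$. The normalized ground state $\Omega$ is therefore isolated. It is positive and simple, hence invariant under $SU(N-1)\times O(d)$. For bounded Lipschitz $\chi$,
\begin{equation}\label{gs}
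q_{N-1}(\chi\Omega)=e\|\chi\Omega\|^2+\big\||\nabla\chi|\Omega\big\|^2 .
\end{equation}
Taking $\chi=\min(|Y|,t)$, using $H_{N-1}\ge c|Y|$ and letting $t\to\infty$ gives
\begin{equation}\label{mom}
\int|Y|^2\big(\Omega^2+|\nabla\Omega|^2\big)<\infty .
\end{equation}
For $N=2$ the variable $Y$ is absent and $\Omega=1$.

\medskip
\noindent\emph{Selection of one valley.} For commuting $X_i$, with joint eigenvalues $\xi_1,\dots,\xi_N\in\RR^d$, put
\[
\sigma=\sum_{s<t}|\xi_s-\xi_t|,\qquad w(X)=2(d-1)\sigma .
\]
By the triangle inequality, $\sigma\ge(N-1)\max|\xi_s-\xi_t|$. Therefore
\[
N|X|^2=\sum_{s<t}|\xi_s-\xi_t|^2\le\frac{\sigma^2}{N-1},\qquad\text{that is,}\quad w(X)\ge\kappa|X| .
\]
For $X\ne0$, equality requires exactly $N-1$ non--zero distances, so that all but one of the $\xi_s$ coincide. These $X$ form the cone
\[
\mathcal V=SU(N)\cdot\{xT:\ x\in\RR^d\setminus0\},\qquad T=\gamma\big(E_{11}-\tfrac1N\big),\quad\gamma=\sqrt{\tfrac N{N-1}},
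\]
where $(xT)_i=x_iT$ and $\|T\|=1$.

Let $\Gamma$ be a closed cone, and let $0<\kappa'<w$ on the commuting unit vectors in $\Gamma$. We claim that, for every $\eta>0$ and all $\psi$ supported in $\Gamma$,
\begin{equation}\label{rough}
(1+\eta)\,q(\psi)\ge\int\Big(\frac{J^2-C'}{|X|^2}+\kappa'|X|-C'\Big)|\psi|^2,
\end{equation}
with $C'=C'(\Gamma,\kappa',\eta)$. Put $AX=(-X_2,X_1,0,\dots,0)$, so that $|AX\cdot\nabla\psi|=J|\psi|$.

Given a commuting unit vector $X^0\in\Gamma$, choose a basis in which it is diagonal. Define a quadratic vector field $F$, with values in $\g_N^d$, by
\[
(F_j)_{st}=\sum_i\frac{(\xi_s-\xi_t)_i}{|\xi_s-\xi_t|}\,[X_i,X_j]_{st}\quad\text{if }\xi_s\ne\xi_t,
\]
all other entries being zero. Here the $\xi_s$ are the eigenvalues of $X^0$. Antisymmetry in $i,j$ gives $|F|^2\le V$. The derivative of $F$ at $X^0$ multiplies $X_{st}\in\mathbb C^d$ by $|\xi_s-\xi_t|$ times the projection orthogonal to $\xi_s-\xi_t$. Thus $\operatorname{div}F(X^0)=w(X^0)$. Moreover $F$ is off--diagonal, while $AX^0$ is diagonal.

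On a small cone around $X^0$ we therefore have $\operatorname{div}F\ge\kappa'|X|$ and $|F\cdot AX|\le\eta|F||X|$. The second inequality gives
\[
(1+\eta)|\nabla\psi|^2\ge J^2|\psi|^2/|X|^2+|F\cdot\nabla\psi|^2/|F|^2,
\]
the last term being omitted where $F=0$. Completing the square,
\begin{equation}\label{point}
(1+\eta)\big(|\nabla\psi|^2+V|\psi|^2\big)\ge\Big(\frac{J^2}{|X|^2}+\eta V\Big)|\psi|^2-F\cdot\nabla|\psi|^2 .
\end{equation}
Near a non--commuting unit vector, (\ref{point}) holds with $F=0$, and $V$ is bounded below by a multiple of $|X|^4$. Cover $\Gamma$ by finitely many of these cones, sum (\ref{point}) with a partition of unity that is homogeneous of degree $0$, and integrate by parts. The derivatives of the partition contribute at most $C'\sqrt V/|X|\le\frac\eta2V+C'/|X|^2$, after enlarging $C'$. On the cones of the second kind, the remaining $\frac\eta2V$ exceeds $\kappa'|X|-C'$. This proves (\ref{rough}).

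Outside an open conic neighbourhood of $\mathcal V$ one can take $\kappa'>\kappa$. On the whole space one can take $\kappa'$ arbitrarily close to $\kappa$. Choosing $\eta$ small, we get for large $J$
\begin{equation}\label{far}
q(\psi)\ge(E_*+c'R)\|\psi\|^2
\end{equation}
if $\psi$ is supported outside a fixed conic neighbourhood of $\mathcal V$, or in $\big||X|-R\big|\ge R/4$. Here $c'>0$ depends on the neighbourhood.

\medskip
\noindent\emph{Coordinates along the valley.} Decompose $\g_N=\RR T\oplus\g_{N-1}\oplus\m$, where $\m$ consists of the off--diagonal part of the first row and column. Identify $\m$ isometrically with $\mathbb C^{N-1}$ through $\sqrt2$ times that column. The cone $\mathcal V$ is a smooth submanifold, whose normal space at $xT$ is $\g_{N-1}^d\oplus\mathcal F_x$, with
\[
\mathcal F_x=\Big\{Z\in\m^d:\ \sum_i x_iZ_i=0\Big\},\qquad \gamma\dim_\RR\mathcal F_x=\kappa .
\]
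Put $r=|x|$ and
\[
S_\eps=\{xT+Y+Z:\ Y\in\g_{N-1}^d,\ Z\in\mathcal F_x,\ |Y|^2+|Z|^2<\eps^2r^2\}.
\]
For small $\eps$, the set $\mathcal C_\eps=SU(N)\cdot S_\eps$ is a tubular neighbourhood of $\mathcal V$. Gauge--invariant functions on it correspond to functions on $S_\eps$ invariant under the subgroup $K$ that preserves the line $\RR T$. For $N\ge3$ this is $S(U(1)\times U(N-1))$. For $N=2$ there is a second component, which sends $x$ to $-x$. For such functions Lebesgue measure becomes $\mu\,dx\,dY\,dZ$, with $\mu$ smooth, positive, homogeneous and $K\times O(d)$--invariant.

Let $\nabla_x$ be the horizontal gradient for the connection on $\mathcal F$ given by orthogonal projection, and put
\[
|du|_0^2=|\nabla_xu|^2+|\nabla_Yu|^2+|\nabla_Zu|^2 .
\]
For gauge--invariant $\psi$,
\begin{equation}\label{metric}
\Big(1+\frac{|Z|^2}{r^2}\Big)^{-1}|d\psi|_0^2\le|\nabla\psi|^2\le\Big(1+C\frac{|Y|^2+|Z|^2}{r^2}\Big)|d\psi|_0^2 .
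\end{equation}
Indeed, the horizontal lift of $\dot x$ has $\dot Z=-x\sum_i\dot x_iZ_i/r^2$. So the metric induced on $S_\eps$ lies between $1$ and $1+|Z|^2/r^2$ times the one defining $|\cdot|_0$. This gives the left inequality. For the right one, note that the gauge directions $i[\m,X]$ span the normal space of $S_\eps$ when $Y=Z=0$. In general the two spaces make an angle $O((|Y|+|Z|)/r)$. Since $\nabla\psi$ is orthogonal to the gauge directions, its normal component is at most $C(|Y|+|Z|)/r$ times its tangential one.

Set $u=\sqrt\mu\,\psi$. By homogeneity and one integration by parts, replacing $\psi$ by $u$ and dropping $\mu$ in the integral of either outer member of (\ref{metric}) changes it by $O(\|u/r\|^2)$.

At a given $x$, use a frame with index $0$ along $x$ and indices $a,b$ orthogonal to it, so that $Z_0=0$. Separating the block--diagonal and off--diagonal parts of the commutators gives exactly
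\begin{equation}\label{V}
\begin{split}
V={}&\sum_{i<j}\big\|[Y_i,Y_j]+[Z_i,Z_j]\big\|^2+\sum_a|(\gamma r-Y_0)Z_a|^2\\
&+\sum_{a<b}|Y_aZ_b-Y_bZ_a|^2 .
\end{split}
\end{equation}

\medskip
\noindent\emph{The lower bound.} Apply (\ref{ims}) with invariant cut--offs: first in $|X|/R$, then between $\mathcal C_{\eps/2}$ and $\mathcal C_\eps$, and finally between $|Z|=\eps/2$ and $|Z|=\eps$. The main piece is supported in
\begin{equation}\label{supp}
R/2<r<2R,\qquad |Y|\le\eps r,\qquad |Z|\le\eps .
\end{equation}
All other pieces satisfy (\ref{far}); for the last cut--off this holds because (\ref{V}) gives $V\ge c\eps^2R^2$ on $|Z|\ge\eps/2$. Their bounded localization errors are absorbed by $c'R$. On the main piece, represented by $u$, the localization error is at most $C_\eps(R^{-2}+|Z|^2)|u|^2$. By (\ref{metric}), its energy is at least
\begin{equation}\label{flat}
(1-CR^{-2})\int\big(|du|_0^2+V|u|^2\big)\,dx\,dY\,dZ-CR^{-2}\|u\|^2 .
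\end{equation}

Up to and including (\ref{hor}), norms are those of $L^2(dY\,dZ)$ at fixed $x$. Let $G_r$ be the normalized Gaussian proportional to $e^{-\gamma r|Z|^2/2}$. Put
\[
\phi=\Omega(Y)G_r(Z),\qquad u=f(x)\phi+v,\quad v\perp\phi,\qquad \DD=\nabla_Z+\gamma rZ .
\]
Then $f$ and $v$ have weight $J$, $f$ is even if $N=2$, and $\DD u=\DD v$. For every function $\zeta$, the identity
\[
\|\nabla_Z\zeta\|^2+\gamma^2r^2\big\||Z|\zeta\big\|^2=\|\DD\zeta\|^2+\kappa r\|\zeta\|^2
\]
holds, also at each fixed $Y$. Hence
\begin{equation}\label{Z}
\big\||Z|\zeta\big\|^2\le CR^{-1}\|\zeta\|^2+CR^{-2}\|\DD\zeta\|^2 .
\end{equation}
The operator $H_{N-1}-e+\frac14\DD^*\DD$ has kernel $\mathbb C\phi$ and a gap bounded below uniformly in large $r$. Together with $H_{N-1}\ge c(-\Delta_Y+|Y|)$, this gives a constant $c_0>0$ with
\begin{equation}\label{gap}
\begin{gathered}
q_{N-1}(u)-e\|u\|^2+\tfrac14\|\DD u\|^2\ge c_0\|v\|_*^2,\\
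\|v\|_*^2:=\|v\|^2+\|\nabla_Yv\|^2+\big\||Y|^{1/2}v\big\|^2+\|\DD v\|^2 .
\end{gathered}
\end{equation}

In (\ref{V}) drop the third sum, and bound the first from below by $(1-R^{-1})V(Y)-CR|Z|^4$. For the second, observe that $Y_0$ is traceless. The vector field $(\gamma r-Y_0)Z$ therefore has divergence exactly $\kappa r$, and
\begin{align*}
\|\nabla_Zu\|^2+\|(\gamma r-Y_0)Zu\|^2&=\kappa r\|u\|^2+\|(\DD-Y_0Z)u\|^2\\
&\ge\kappa r\|u\|^2+\tfrac12\|\DD u\|^2-\big\||Y||Z|u\big\|^2 .
\end{align*}
To bound the two error terms, use (\ref{Z}) and (\ref{mom}), and insert $u=f\phi+v$ on the set (\ref{supp}):
\begin{align*}
\big\||Y||Z|u\big\|^2&\le CR^{-1}\big\||Y|u\big\|^2+C\eps^2\|\DD v\|^2\le CR^{-1}|f|^2+C\eps\|v\|_*^2,\\
R\big\||Z|^2u\big\|^2&\le CR^{-1}|f|^2+2\eps^2R\big\||Z|v\big\|^2\le CR^{-1}|f|^2+C\eps^2\|v\|_*^2 .
\end{align*}
With (\ref{gap}) it follows that
\begin{equation}\label{vert}
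\begin{split}
\|\nabla_Yu\|^2+\|\nabla_Zu\|^2+\|\sqrt Vu\|^2\ge{}&(\kappa r+e-CR^{-1})\|u\|^2\\
&+(\tfrac12c_0-C\eps)\|v\|_*^2 .
\end{split}
\end{equation}

It remains to treat $\nabla_x$. The function $\phi$ is parallel along the spheres $|x|=r$, so the angular part of $\|\nabla_xu\|^2$ is the sum of the angular parts for $f$ and for $v$. The generator $\MM_{12}$ is $-i$ times the horizontal derivative along $Ax$, plus a generator $\Lambda$ of rotations of $Y$ and of $Z\in\mathcal F_x$. As $|Ax|\le r$, the angular part for $v$ is at least
\[
r^{-2}\|(J-\Lambda)v\|^2\ge J^2r^{-2}\|v\|^2-CR^{-1/2}|\langle v,\Lambda v\rangle| .
\]
Since $\Lambda\phi=0$, the function $\Lambda v=\Lambda u$ is supported in (\ref{supp}). Also $|\Lambda v|\le|Y||\nabla_Yv|+|Z||\DD v|$, because $\Lambda$ is tangent to the spheres in $Z$. Hence $R^{-1/2}|\langle v,\Lambda v\rangle|\le C\sqrt\eps\,\|v\|_*^2$.

For the radial part, $\partial_r\phi\perp\phi$ and $\|\partial_r\phi\|\le C/R$. So for any $\beta>0$,
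\[
\|\partial_ru\|^2\ge|\partial_rf-\langle\partial_r\phi,v\rangle|^2\ge(1-\beta R^{-2})|\partial_rf|^2-C\beta^{-1}\|v\|^2 .
\]
Altogether,
\begin{equation}\label{hor}
\|\nabla_xu\|^2\ge(1-\beta R^{-2})|\nabla f|^2+\frac{J^2}{r^2}\|v\|^2-C(\sqrt\eps+\beta^{-1})\|v\|_*^2 .
\end{equation}

Now fix $\eps$ small and $\beta$ large, so that the total coefficient of $\|v\|_*^2$ in (\ref{vert}) and (\ref{hor}) is at least $c_0/4$. The localization error $C_\eps\||Z|u\|^2$ is controlled by (\ref{Z}). Integrate over $x$, use $J^2/r^2+\kappa r\ge E_*$ for the terms in $v$, and add the other pieces. With $\delta=c_0/8$ and $J$ large, the result is
\begin{equation}\label{lower}
\begin{split}
(1+CR^{-2})\,q(\psi)+CR^{-1}\|\psi\|^2\ge{}&q_h(f)+e\|f\|^2\\
&+(E_*+e+\delta)\big(\|\psi\|^2-\|f\|^2\big).
\end{split}
\end{equation}
Here $f$ depends linearly on $\psi$, and $\|f\|\le\|\psi\|$. Requiring $f$ to be orthogonal to the first $k-1$ eigenfunctions of $h$ in weight $J$ imposes at most $k-1$ conditions on $\psi$. Since $E_*=O(R)$, the min--max principle gives
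\begin{equation}\label{lo}
\lambda_k(H_N;J)-e\ge\min\{\lambda_k(h;J),E_*+\delta\}-CR^{-1}.
\end{equation}

\medskip
\noindent\emph{The upper bound.} Let $\tilde\Omega$ be $\Omega$, cut off smoothly and radially to $|Y|\le\eps R/4$ and normalized. Let $\tilde G_1$ be $G_1$, cut off in the same way to $|Z|\le R$, and let $\tilde G_r$ be the normalized multiple of $\tilde G_1(\sqrt r\,Z)$. By (\ref{gs}) and its analogue for the oscillator, $\tilde\Omega$ and $\tilde G_r$ have energies $e+O(R^{-2})$ and $\kappa r+O(R^{-1})$.

Take $f$ of weight $J$, supported in $R/2<r<2R$ and even if $N=2$. Then $u=f\tilde\Omega\tilde G_r$ is $K$--invariant and supported in $S_\eps$. It defines a gauge--invariant $\psi$ of weight $J$ with $\|\psi\|=\|f\|$. By (\ref{V}),
\begin{align*}
V\le{}& V(Y)+\gamma^2r^2|Z|^2-2\gamma r\sum_a\langle Z_a,Y_0Z_a\rangle\\
&+C\big(\sqrt{V(Y)}+|Y|^2+|Z|^2\big)|Z|^2 .
\end{align*}
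The third term has mean zero, because $\tilde G_r$ is radial and $\operatorname{tr}Y_0=0$. The last has mean $O(R^{-1})$. The $x$--derivatives contribute $\|\nabla f\|^2+O(R^{-2})\|f\|^2$, because $\tilde\Omega\tilde G_r$ is real, normalized and parallel along spheres. By (\ref{mom}), the correction factor on the right of (\ref{metric}) adds at most $CR^{-2}(\|\nabla f\|^2+R\|f\|^2)$. Thus
\[
q(\psi)\le(1+CR^{-2})\,q_h(f)+(e+CR^{-1})\|f\|^2 .
\]

Let $\lambda_k^{\rm D}$ be the Dirichlet eigenvalues of $h$ on $R/2<r<2R$, in weight $J$. The localization formula and $q_h(f)\ge\int(J^2/r^2+\kappa r)|f|^2$ give
\[
\lambda_k(h;J)\ge\min\{\lambda^{\rm D}_k,E_*+cR\}-CR^{-2}.
\]
So if $\lambda_k(h;J)\le E_*+\delta$, then $\lambda_k^{\rm D}\le\lambda_k(h;J)+CR^{-2}$, and min--max yields
\[
\lambda_k(H_N;J)-e\le\lambda_k(h;J)+CR^{-1}.
\]
As $R$ is proportional to $J^{2/3}$, this and (\ref{lo}) prove Theorem \ref{T2}.

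\medskip
The same valley also settles the classical question raised in \cite{H5,HT}. Let $\Pi$ be the momentum conjugate to $X$, and let $H=|\Pi|^2+V$.

\begin{theorem}\label{T3}
Let $N\ge2$, $D\ge4$, $D\ne5$. There are no real gauge--invariant $C^1$ functions $\MM_{i-}(X,\Pi)$ that, on the constraint surface $\sum_i[X_i,\Pi_i]=0$, commute with $H$ and satisfy (\ref{alg}) with $\MM^2=\Phi(H)$. For $D=5$ there are none that form a vector under reflections.
\end{theorem}

\begin{proof}
The fixed points of a compact group acting by point transformations form a symplectic subspace. The Hamiltonian vector fields of invariant functions are tangent to it, so their brackets can be computed after restriction.

Apply this first to $S(U(1)\times U(N-1))$. Its fixed points are $(X,\Pi)=(xT,pT)$; they satisfy the constraint, and $H=|p|^2$ on them. Apply it next to $SO(d-2)$, or to the reflection of $x_3$ if $d=3$; both leave $\MM_{1-}$ and $\MM_{2-}$ invariant. What remains is a free particle in the plane.

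For $p\ne0$ its conserved quantities are functions of $H$, $\theta=\arg p$ and $L=\MM_{12}$, where $\{\theta,L\}=1$ and $L$ takes all real values. For $z=\MM_{1-}+i\MM_{2-}$, the vector law in (\ref{alg}) reads $\partial_\theta z=iz$. Therefore
\[
\Phi(H)\,L=\{\MM_{1-},\MM_{2-}\}=-\tfrac12\,\partial_L|z|^2 .
\]
So $|z|^2+\Phi(H)L^2$ is independent of $L$, which is impossible for large $L$.
\end{proof}

A hydrogen--like multiplet would need a radial quantum to cost the same as a unit of angular momentum. By (\ref{regge}) the ratio at large spin is $\sqrt3$, for every $N$ and $D$. The constants above depend on $N$, so nothing is claimed about a renormalized limit $N\to\infty$ at fixed $J$. Nor do Theorems \ref{T1} and \ref{T2} apply to the supersymmetric model, where the zero--point energy cancels \cite{dWLN}.

\end{document}
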